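# Super-Cooled Liquids: Equivalence between Replicas and Dynamics at All Times and for Arbitrary Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the static replica equation of state contains the whole equilibrium relaxation, for any closure built from finitely many diagrams. On a suitable chain of replicas every diagram equals a first-passage percolation probability on its own graph. The same probability is the value of the corresponding diagram of Langevin dynamics. For Szamel's closure this yields the overdamped mode-coupling equations at all times. For closures with non-negative weights we prove the critical decay and the β-scaling law, without a scaling ansatz. The parameter exponent is the replica ratio $w_2/w_1$, which compares parallel and series pairs of edges in a percolation problem.

## I. Introduction

Mode-Coupling Theory (MCT) describes the slowing down of a super-cooled liquid by a closed equation for the density correlators. Near its transition, relaxation around the plateau (the β-regime) is governed by one number, the parameter exponent $\lambda$ [1]. The replica method locates a transition of the same kind by a static computation [2].

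Szamel found a closure of the replicated Ornstein-Zernike equations that gives the plateau of MCT [3]. Parisi and Rizzo argued that $\lambda$ is a ratio $w_2/w_1$ of two static coefficients [4]. Rizzo then showed that for Szamel's closure this ratio equals the MCT value [5]. That equivalence concerns one closure and the leading order in the β-regime. Short times were considered to be out of reach of a static method.

Several other connections are known.

- Replicas and supersymmetric dynamics have formally parallel expansions [6]. Landau theories of the β-regime exist in both languages [4,7], including the quartic couplings [8]. They rest on an assumed separation of time scales.
- Crisanti matched dynamical and replica diagrams to all orders at infinite time [9]. At equal times, the identity of Langevin and static diagrams is the basis of stochastic quantization [10].
- Closest to our work, Franz and Parisi introduced a chain of constrained replicas whose matrix product becomes the supersymmetric one for long chains [11]. It gives the slow, reparametrization-invariant part of the dynamics of mean-field spin glasses, and of liquids with the hypernetted-chain and Szamel closures [12].

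Here we evaluate an arbitrary diagram at an arbitrary time, on both sides, in closed form. Give each edge an independent random length whose tail probability is the correlator. The diagram is then the probability that its two external vertices are more than $t$ apart. This makes the two approaches identical at the level of their equations, vertex corrections included. It also gives a comparison principle, from which we prove the rule $\lambda=w_2/w_1$ for all closures with non-negative weights.

Section II defines the closures and states the results. Section III computes the diagrams and Section IV the parameter exponent. Section V proves the scaling laws, and Section VI gives our conclusions.

## II. Closures within MCT and the Replica Approach

We use finitely many modes $k$, such as wave vectors on a grid. Vector inequalities hold componentwise, and $*$ denotes convolution on $[0,t]$. In overdamped MCT the normalized correlators obey

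$$\tau_k\dot\Phi_k(t)+\Phi_k(t)+\int_0^t M_k(t-s)\dot\Phi_k(s)\,ds=0,\qquad \Phi_k(0)=1, \tag{1}$$

with $\tau_k>0$ and $M_k=\frac12\sum_{q,p}V_{kqp}\Phi_q\Phi_p$.

The replica approach uses $m$ replicas $x,y,\dots$ and a matrix $Q_{xy}(k)$ with $Q_{xx}=1$. The Ornstein-Zernike equation reads

$$(Q^{-1})_{xy}(k)+\Sigma_{xy}(k)=0,\qquad x\ne y, \tag{2}$$

where $\Sigma$ is the normalized direct correlation function.

A *diagram* $G$ is a connected multigraph with two roots and a mode $k_e$ on each edge. Its value $G[Q]_{xy}$ is the product of the $Q(k_e)$ over the edges, with the roots fixed to $x,y$ and the other vertices summed over replicas. A *closure* is a finite sum

$$\Sigma(k)=\sum_G W_{kG}\,G[Q],\qquad \Omega_k\equiv\sum_G W_{kG}. \tag{3}$$

It is *positive* if all $W_{kG}\ge0$. Szamel's closure contains only the diagram with two parallel edges, with weights $V_{kqp}/2$. Every finite-loop truncation of a cubic field theory with constant coupling is positive, since its diagrams have an even number of vertices.

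A *tail* is a non-increasing, right-continuous function $\Psi(t)=P(T>t)$ of a random time $T\in[0,\infty]$. Give the edges of $G$ independent times $T_e$ with tails $\Phi_{k_e}$. Let $d_G$ be the length of the shortest path between the roots, and set

$$M_k(t)=\sum_G W_{kG}\,P(d_G>t). \tag{4}$$

For two parallel edges $P(d_G>t)=\Phi_q\Phi_p$, which is MCT. The expression is multilinear in the laws of the $T_e$, so it also makes sense for signed laws.

We now define the replica ansatz, a variant of the chain of Ref. [11]. Take replicas $0,1,\dots,n$. For each $j<n$ add $\mu$ further replicas, which form a clique with $j$ and $j+1$. Let $\rho(x,y)$ be the graph distance in this chain of cliques, and put

$$Q_{xy}(k)=\Phi_{k,\rho(x,y)},\qquad \Phi_{k,0}=1 .$$

Since $m=1+n(1+\mu)$, the limit $m\to1$ is $\mu\to-1$. For $n=1$ this is the replica-symmetric (RS) ansatz. We couple replicas of the same clique by adding $(\tau_k/\Delta)\Pi_{xy}$ to $\Sigma_{xy}(k)$, where $\Pi_{xy}=\mathbf 1[\rho(x,y)=1]$ and $\Delta>0$.

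**Theorem 1.**

(a) *Every $G[Q]_{xy}$ is a polynomial in $\mu$. At $\mu=-1$,*

$$G[Q]_{xy}=P\big(d_G\ge\rho(x,y)\big), \tag{5}$$

*where the edge times are integers with $P(T_e\ge j)=\Phi_{k_e,j}$.*

(b) *For any closure, the coupled equation of state at $m=1$ is equivalent to*

$$\tau_k\frac{\Phi_{k,j}-\Phi_{k,j-1}}{\Delta}+\Phi_{k,j}+\sum_{i=0}^{j-1}M_{k,j-i}\,(\Phi_{k,i+1}-\Phi_{k,i})=0 \tag{6}$$

*for $1\le j\le n$, with $M_{k,j}=\sum_GW_{kG}P(d_G\ge j)$.*

(c) *For a positive closure, Eqs. (1) and (4) have exactly one solution $\Phi$ among tails. Eq. (6) has non-increasing solutions in $[0,1]$. Each satisfies $\Phi_{k,j}=\Phi_k(j\Delta)+O(\Delta)$ for bounded $j\Delta$.*

The next result shows that (4) is the true dynamical value of the diagrams. Let $H=\frac12\sum_k\omega_k\phi_k^2+V(\phi)$, with $V$ a polynomial. Consider the equilibrium Langevin dynamics $\dot\phi_k=-\Gamma_k\partial_kH+\text{noise}$ at unit temperature.

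**Theorem 2.** *Place the two roots of a static Feynman graph $G$ at times $t>0$ and $0$. The sum of all dynamical diagrams built on $G$ equals the static value of $G$ times $P(d_G>t)$, with exponential edge times of rates $\Gamma_{k_e}\omega_{k_e}$.*

*If the two-point function is diagonal in $k$, the normalized correlators therefore obey (1) and (4) to all orders of perturbation theory. Here $\tau_k=\langle\phi_k^2\rangle/\Gamma_k$, and the $W_{kG}$ are the weights of the static skeleton self-energy.*

We turn to the β-regime. Consider bond percolation on $G$, in which edge $e$ is deleted ($T_e=\infty$) with probability $f_{k_e}$ and contracted ($T_e=0$) otherwise. Let $\mathcal F_k(f)$ be the sum over $G$ of $W_{kG}$ times the probability that the roots are disconnected. The RS equation at $m=1$ is

$$\frac{f_k}{1-f_k}=\mathcal F_k(f). \tag{7}$$

Given the state of the other edges, call $\{e,e'\}$ a *series pair* if $d_G=T_e+T_{e'}$ identically in $T_e,T_{e'}$. Call it a *parallel pair* if $d_G=\min(T_e,T_{e'})$. Define

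$$A_k(u)=\sum_GW_{kG}\sum_{\{e,e'\}}P(\text{series})\,u_{k_e}u_{k_{e'}},$$

and define $B_k(u)$ in the same way from the parallel pairs.

Let a positive closure depend smoothly on a parameter $\epsilon$. We say that $\epsilon=0$ is a *generic critical point* if the following conditions hold.

1. The largest solution $f$ of (7) at $\epsilon=0$ has $0<f_k<1$.
2. The matrix $\mathcal L_{kq}=\partial_q\mathcal F_k-\delta_{kq}(1-f_k)^{-2}$ is irreducible and has positive right and left null vectors $h$ and $\ell$.
3. We have $0<w_2<w_1$, where
$$w_1=\sum_k\ell_k\Big[\frac{h_k^2}{(1-f_k)^3}+A_k(h)\Big],\qquad w_2=\sum_k\ell_kB_k(h). \tag{8}$$
4. With $\delta\mathcal F=\mathcal F^\epsilon(f)-\mathcal F^0(f)$, the separation parameter $\sigma=\ell\cdot\delta\mathcal F/w_1$ has non-zero derivative at $\epsilon=0$.

Section IV shows that (8) are the coefficients prescribed by the recipe of Refs. [4,5].

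**Theorem 3.** *At a generic critical point, define $\lambda$ and $a\in(0,\frac12)$ by*

$$\lambda=\frac{w_2}{w_1}=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}.$$

(a) *At $\epsilon=0$ there is $t_0>0$ such that $\Phi_k(t)-f_k\sim h_k(t_0/t)^a$ as $t\to\infty$.*

(b) *Let $t_\sigma=t_0|\sigma|^{-1/2a}$. As $\sigma\to0^\pm$,*

$$|\sigma|^{-1/2}\big[\Phi_k(t_\sigma t)-f_k\big]\to h_k\,g_\pm(t)$$

*in $L^2$ on bounded intervals. Here $g_\pm$ is the unique non-increasing solution of*

$$(g*g)(t)-\lambda\int_0^tg^2=\pm t,\qquad g(t)\sim t^{-a}\ \ (t\to0). \tag{9}$$

Eq. (9) is the integrated form of Götze's scaling equation [1].

## III. Computation of the diagrams

### A. Replica diagrams

We first prove Theorem 1(a). Write $Q_{xy}(k_e)=E\,\mathbf 1[\rho(x,y)\le T_e]$. Then $G[Q]_{xy}=E\,N$, where $N$ counts the maps $\pi$ from vertices to replicas that send the roots to $x,y$ and satisfy

$$\rho(\pi_u,\pi_v)\le T_{uv}\quad\text{on every edge.}$$

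If $\rho(x,y)>d_G$, the triangle inequality gives $N=0$. Assume $\rho(x,y)\le d_G$. We must show that $N=1$ at $\mu=-1$.

An edge with $T_e=0$ forces equal replicas, so we contract it. We then discard loops. All remaining edges have $T_e\ge1$.

Assign the cell $\{j\}$ to replica $j$, and the cell $\{j,j+1\}$ to each of the $\mu$ extra replicas of that clique. For distinct replicas, $\rho$ is the largest distance between points of their cells. Because $T_e\ge1$, the constraints depend only on the cells $I_v$ of the vertices. They read

$$\max I_u-\min I_v\le T_{uv}$$

for both orientations of each edge.

Let $\mathcal H$ be the set of allowed assignments in which every non-root vertex has a one-point cell $\{i_v\}$. Call $v$ *raisable* in $i\in\mathcal H$ if increasing $i_v$ alone by one gives another element of $\mathcal H$.

A general assignment consists of heights $i_v=\min I_v$ and the set $J$ of non-root vertices with two-point cells. It has multiplicity $\mu^{|J|}$. Each constraint involves the upper end of only one cell. Hence the assignment is allowed exactly when $i\in\mathcal H$ and every $v\in J$ is raisable. Summing over $J$ gives

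$$N=\sum_{i\in\mathcal H}(1+\mu)^{\#\{\text{raisable vertices of }i\}}. \tag{10}$$

At $\mu=-1$ this counts the elements of $\mathcal H$ with no raisable vertex.

Put $i_r=\min I_r$ for each root $r$. With $d$ the distance in $G$, consider the maximal Lipschitz extension [13]

$$i^*_v=\min\Big(n,\ \min_r\,[\,i_r+d(r,v)]\Big).$$

The two root heights differ by at most $\rho(x,y)\le d_G$, so every $i\in\mathcal H$ satisfies $i\le i^*$.

Also $i^*\in\mathcal H$. The only constraints that are not immediate are $i^*_v\ge\max I_r-T_{rv}$, and they follow from $\rho(x,y)\le d_G$ and $T_{rv}\ge1$. Thus $i^*$ has no raisable vertex.

Conversely, let $i\in\mathcal H$ have no raisable vertex. Each non-root $v$ with $i_v<n$ then has a neighbour $u$ with $i_v=i_u+T_{uv}$. Heights strictly decrease along such steps, so the steps lead to a root. This gives $i\ge i^*$. Hence $i=i^*$ and $N=1$, which proves (5).

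The sum (10) at $\mu=-1$ is an Euler characteristic, as for the complexes of graph homomorphisms of Ref. [14].

For part (b), write the coupled equation (2) as

$$\big(\omega-\Sigma-(\tau_k/\Delta)\Pi\big)Q=1,$$

where the diagonal matrix $\omega$ is fixed by $Q_{xx}=1$. The products $\Sigma Q$ and $\Pi Q$ are diagrams with one extra edge in series. The matrix $\Pi$ corresponds to the signed law $\delta_1-\delta_0$, and the proof of (5) is valid for signed laws.

On the diagonal, (5) gives $\omega_{xx}=1+\Omega_k$. At distance $j\ge1$ it gives

$$(\Pi Q)_{xy}=\Phi_{k,j-1}-\Phi_{k,j},$$

$$(\Sigma Q)_{xy}=\sum_GW_{kG}P(d_G+T_k\ge j)=\Omega_k\Phi_{k,j}+\sum_{i<j}M_{k,j-i}(\Phi_{k,i}-\Phi_{k,i+1}),$$

where $T_k$ is the time of the extra edge. Substitution yields (6) for every pair at distance $j$, so the ansatz is self-consistent. ∎

### B. The continuum limit

With all other times fixed, $d_G=\min(c+T_e,c')$ for some $c,c'\in[0,\infty]$. Let $\Psi_e$ be the tail of $T_e$. The conditional value of $P(d_G>t)$ is then $0$, $1$ or $\Psi_e(t-c)$. The conditional value of $E\min(d_G,t)$ is a constant or $c+\int_0^u\Psi_e$ with $u\le t$. Changing the edges one at a time gives two properties.

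**(P1)** $P(d_G>t)$ is non-decreasing in the tails. It changes by at most the number of edges times $\sup_{[0,t]}|\Psi-\Psi'|$ when $\Psi$ is replaced by $\Psi'$.

**(P2)** If $\int_0^u\Psi\le\int_0^u\Psi'$ for all $u\le t$, then $E\min(d_G,t)$ is no larger under $\Psi$ than under $\Psi'$.

Eq. (1) with kernel (4) can be written as

$$\tau_k\dot\Phi_k+(1+\Omega_k)\Phi_k=\sum_GW_{kG}\,P(d_G+T_k>t). \tag{11}$$

For a positive closure, let $D_k$ equal $0$ with probability $1/(1+\Omega_k)$, and $d_G+T_k$ with probability $W_{kG}/(1+\Omega_k)$. Let $(\mathcal T\Psi)_k$ be the tail of $D_k$ plus an independent exponential time of mean $\theta_k=\tau_k/(1+\Omega_k)$.

Then (11) says $\Phi=\mathcal T\Phi$. This is a distributional equation of $(\min,+)$ type, as on hierarchical graphs [15]. By (P1),

$$|\mathcal T\Psi-\mathcal T\Psi'|(t)\le C\int_0^t\sup_{[0,s]}|\Psi-\Psi'|\,ds .$$

Picard iteration and Gronwall's inequality give existence, uniqueness and continuous dependence on the weights, uniformly on bounded intervals.

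The limit $\Phi(\infty)$ solves (7). Moreover $\mathcal T$ preserves the inequality $\Psi\ge f$ for any solution $f$ of (7). Hence $\Phi(\infty)$ is the largest solution. For MCT these facts are due to Götze and Sjögren [16].

Eq. (6) is the same fixed-point equation, with the exponential time replaced by $\Delta$ times a geometric variable of ratio $(1+\Delta/\theta_k)^{-1}$. Monotone iteration from $\Phi_{k,j}=1$ produces a solution.

The tails of these two waiting times differ uniformly by $O(\Delta)$. Adding the independent time $D_k$ does not increase this difference. So the step function $\Phi_{k,\lfloor t/\Delta\rfloor+1}$ is a fixed point of $\mathcal T$ up to $O(\Delta)$. Gronwall's inequality proves Theorem 1(c). ∎

### C. Dynamical diagrams

We use the standard response-field expansion [17], with the Gibbs distribution imposed at a time $t_{\rm in}\le0$. Its interaction terms are

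$$-V(\phi(t_{\rm in}))-\int dt\sum_k\hat\phi_k\,\partial_kV .$$

A dynamical diagram is therefore a static one, with the same vertex tensors and Wick factors, in which each internal vertex $v$ makes one of two choices:

- it sits at $t_{\rm in}$; or
- it sits at an integrated time $t_v>t_{\rm in}$ and marks one of its edges.

After factoring out the static propagators $1/\omega_k$, an unmarked edge $uv$ carries $e^{-\Gamma_k\omega_k|t_u-t_v|}=P(T_e>|t_u-t_v|)$. An edge marked by $v$ carries the response function. This is the probability density of $T_e$ at $t_u-t_v$, and it vanishes unless $t_u>t_v$. By causality the marked edges form a forest directed towards the roots.

Each dynamical diagram is thus the probability of the following event. There exist vertex times of the given type such that $T_e=t_u-t_v$ on the marked edges and $T_e>|t_u-t_v|$ on the others. The change of variables from the marked $T_e$ to the $t_v$ has unit Jacobian.

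We claim that these events partition $\{d_G>t\}$, up to a null set.

On any one of them, every path between the roots contains an unmarked edge, so $d_G>t$. The edge inequalities give $t_v\ge t_r-d(r,v)$ for both roots $r$. If $t_v>t_{\rm in}$, following the marked edges gives equality for one root. Hence

$$t_v=\max\Big(t_{\rm in},\ \max_r\,[\,t_r-d(r,v)]\Big). \tag{12}$$

So the edge times determine the vertex times and the marks, and the events are disjoint.

Conversely, if $d_G>t$, formula (12) returns the prescribed times at the roots. Almost surely there are no ties between paths. For each internal $v$ with $t_v>t_{\rm in}$, mark the last edge of the optimal path to $v$. This realizes one of the events. The first statement of Theorem 2 follows. At $t\to0$ it reduces to the forest identity of Ref. [10].

For the second statement, decompose each graph into one-particle-irreducible pieces. Pieces that hang from a single vertex do not affect $d_G$ and only multiply the weight. Distances in series add, so their Laplace transforms multiply.

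Let $S_k=\langle\phi_k^2\rangle$, let $W'_{kG}$ be the static self-energy weights, and let a hat now denote the Laplace transform. The geometric series gives

$$\frac1{S_k[1-s\hat\Phi_k(s)]}=\omega_k+\frac s{\Gamma_k}-\sum_GW'_{kG}\,Ee^{-sd_G}.$$

Subtract the value at $s=0$ and put $W=S_kW'$. This gives

$$\frac1{1-s\hat\Phi_k}=1+s\tau_k+s\hat M_k,$$

which is (1).

Finally, inserting a subdiagram on an edge replaces the time of that edge by the distance across the subdiagram. Summing over insertions therefore replaces bare tails by full correlators and leaves the skeleton graphs. The replicated theory has the same skeleton graphs and weights, with a replica index on each vertex. ∎

## IV. Computation of the parameter exponent

The recipe of Refs. [4,5] is to expand (2) around $Q_{xy}=f+(1-f)\delta_{xy}$ with $\delta Q_{xy}(k)=h_k\,\delta q_{xy}$, and to project on $\ell$. Then $w_1$ is the coefficient of $(\delta q^2)_{xy}$ and $w_2$ is that of $\delta q_{xy}^2$.

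In a diagram, an edge that does not carry $\delta Q$ is deleted with weight $f$ or contracted with weight $1-f$. Each free cluster gives a factor $m=1$. This is the Fortuin-Kasteleyn representation of percolation [18].

Two edges carrying $\delta Q$ produce $(\delta q^2)_{xy}$ exactly when they form a series pair. They produce $\delta q_{xy}^2$ exactly when they form a parallel pair. The relevant terms of $Q^{-1}$ are

$$-\frac{\delta Q_{xy}}{(1-f)^2}+\frac{(\delta Q^2)_{xy}}{(1-f)^3}.$$

Together these give $\mathcal L$ at first order and (8) at second order. For Szamel's closure $A=0$, and (8) is the result of Ref. [5].

The same expansion holds in the dynamics, with a controlled remainder. Below, $|\psi|$ is the largest absolute value of a component.

**Lemma 1.** *For tails $\Psi=f+\psi$,*

$$\begin{aligned}E\min(d_G,t)={}&t\,P(\text{roots disconnected})+\sum_eP(e\text{ pivotal})\int_0^t\psi_{k_e}\\&+\sum_{\{e,e'\}}\Big[P(\text{parallel})\int_0^t\psi_{k_e}\psi_{k_{e'}}-P(\text{series})\,\psi_{k_e}*\psi_{k_{e'}}\Big]+O\Big(\int_0^t|\psi|^3\Big).\end{aligned}$$

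*The probabilities refer to percolation at $f$, and the implied constant depends only on $G$.*

*Proof.* Take independent uniform variables $U_e$. Set $T_e=\inf\{u:\Psi_{k_e}(u)\le U_e\}$. Set $T_e^0=\infty$ if $U_e<f_{k_e}$, and $T_e^0=0$ otherwise.

For a set $J$ of edges, let $F(J)$ be $\min(d_G,t)$ computed with $T$ on $J$ and $T^0$ elsewhere. By inclusion-exclusion, $\min(d_G,t)=\sum_J\Delta_J$, where

$$\Delta_J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}F(J').$$

The function $\min(d_G,t)$ is 1-Lipschitz in each $\min(T_e,t)$. So for non-empty $J$,

$$|\Delta_J|\le2^{|J|}\min_{e\in J}\chi_e,\qquad \chi_e=|\min(T_e,t)-\min(T_e^0,t)| .$$

The $\chi_e$ are independent, and $P(\chi_e>u)\le|\psi(u)|+|\psi(t-u)|$ for almost every $u<t$. Hence $E|\Delta_J|\le C\int_0^t|\psi|^{|J|}$. This bounds all terms with $|J|\ge3$.

For $|J|\le2$, condition on the other edges. Then $d_G$ is $0$, $\infty$, one time, a minimum of two times, or a sum of two times. The stated terms follow from

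$$E\min(T,T',t)=\int_0^t\Psi\Psi',\qquad E\min(T+T',t)=t-(1-\Psi)*(1-\Psi').\qquad ∎$$

Define the residual of the integrated equation (11) by

$$\mathcal R_k[\Psi](t)=\tau_k[1-\Psi_k(t)]-(1+\Omega_k)\int_0^t\Psi_k+\sum_GW_{kG}\,E\min(d_G+T_k,t).$$

Then $\mathcal R[\Phi]=0$. Apply Lemma 1 to $G$ with the extra edge in series, and use $1+\mathcal F^0_k=1/(1-f_k)$. The result is

$$\frac{\mathcal R_k}{1-f_k}=t\,\delta\mathcal F_k+\int_0^t\big[(\mathcal L\psi)_k+B_k(\psi)\big]-\tilde A^*_k(\psi)+O\Big(1+\int_0^t\big(|\psi|^3+|\epsilon||\psi|\big)\Big). \tag{13}$$

Here

$$\tilde A_k(u)=A_k(u)+\frac{u_k\sum_q\partial_q\mathcal F_k\,u_q}{1-f_k},$$

and the star means that products are replaced by convolutions. Since $\mathcal Lh=0$, we have $\ell\cdot\tilde A(h)=w_1$.

Beyond MCT, $\lambda$ is not determined by the function $\mathcal F$ alone. The second-order term of $\mathcal F$ is $B-A$. Let $\lambda_G$ be the value obtained by inserting $\mathcal F$ into Götze's formula, and let $D=\sum_k\ell_kh_k^2(1-f_k)^{-3}$. Then $\lambda_G=\ell\cdot[B(h)-A(h)]/D$, and

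$$1-\lambda=(1-\lambda_G)\,\frac{D}{D+\ell\cdot A(h)} .$$

For positive closures, series pairs therefore always make $\lambda$ larger than $\lambda_G$. A modified scaling equation also arises in MCT with several decay channels [19].

As an example, take one mode, with weight $v$ for two parallel edges and weight $u$ for the Wheatstone bridge. The bridge is the two-loop vertex correction of a cubic theory. Enumerating its pairs, with $h=\ell=1$ and $p=1-f$, gives

$$\mathcal F=vf^2+u(2f^2+2f^3-5f^4+2f^5),$$

$$A=u(2f^3+12f^2p),\qquad B=v+u(2p^3+12p^2f).$$

To first order in $u$, the critical point is $v=4-2u$, $f=\frac12-\frac{3u}{64}$. Then $w_1=8-u/2$ and $w_2=4-u/4$. So $\lambda=\frac12+O(u^2)$, whereas $\lambda_G=\frac12-\frac{7u}{64}+O(u^2)$.

## V. Derivation of the scaling laws

We prove Theorem 3 by trapping the solution between trial functions. Write

$$Y(t)=\int_0^t(\Phi-f),\qquad \mathcal Q[g](t)=\lambda\int_0^tg^2-(g*g)(t).$$

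By the Perron-Frobenius theorem, the kernel of $\mathcal L$ is spanned by $h$ and its range is $\ell^\perp$.

### A. Comparison and limits

**Lemma 2.** *Let $\Psi$ be a vector of tails with $\Psi\ge\Phi$ on $[0,t_1]$, strictly on some interval. Suppose $\Psi$ is continuous and $\mathcal R[\Psi]<0$ on $[t_1,t_2]$. Then $\int_0^t\Psi\ge\int_0^t\Phi$ for all $t\le t_2$. The same holds with all inequalities between $\Psi$ and $\Phi$, and the sign of $\mathcal R$, reversed.*

*Proof.* Let $t_*>t_1$ be the first time at which the two integrals agree for some $k$. Then $\Psi_k(t_*)\le\Phi_k(t_*)$. With (P2), this gives $\mathcal R_k[\Psi](t_*)\ge\mathcal R_k[\Phi](t_*)=0$, a contradiction. The reversed case is identical. ∎

**Lemma 3.** *Let $L_n\to\infty$ and $\sigma_nL_n^{2a}\to s$, with $\epsilon_n\to0$. Suppose that for every $T$ we have $|\Phi(t)-f|\le C_Tt^{-a}$ on $(0,TL_n]$, uniformly for large $n$. Then a subsequence of $L_n^a[\Phi(L_nt)-f]$ converges to $hg(t)$, almost everywhere and locally in $L^2$. The limit $g$ is non-increasing and satisfies $st+\mathcal Q[g]=0$.*

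*Proof.* Helly's selection theorem gives convergence almost everywhere. Since $2a<1$, dominated convergence gives convergence in $L^2$.

Evaluate (13) at time $L_nt$. Its remainder is $o(L_n^{1-2a})$. Dividing by $L_n^{1-a}$ shows that the limit lies in the kernel of $\mathcal L$. Projecting on $\ell$ and dividing by $w_1L_n^{1-2a}$ gives the equation. ∎

**Lemma 4.** *Let $g_1,g_2$ be non-increasing, $O(t^{-a})$ at zero, and solve $st+\mathcal Q[g]=0$ with the same $s$. Suppose $Z(t)=\int_0^t(g_2-g_1)$ is non-negative on $[0,t_*]$ and vanishes at $t_*$. Then $\int_{(0,t_*)}Z\,|d\bar g|=0$, where $\bar g=g_1+g_2$.*

*Proof.* Subtract the two equations at $t_*$ and integrate by parts:

$$0=\int_0^{t_*}\bar g(u)\big[\lambda Z'(u)-Z'(t_*-u)\big]du=\int_{(0,t_*)}\big[\lambda Z(u)+Z(t_*-u)\big]\,|d\bar g(u)| .$$

The boundary terms vanish, because $Z(u)=O(u^{1-a})$ and $Z(t_*-u)=O(u)$ as $u\to0$. Both terms on the right are non-negative. ∎

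### B. Trial functions

For $p,q<\frac12$, the bilinear form associated with $\mathcal Q$ takes on the pair $t^{-p},t^{-q}$ the value

$$\frac{\lambda-\Lambda(p,q)}{1-p-q}\,t^{1-p-q},\qquad \Lambda(p,q)=\frac{\Gamma(1-p)\Gamma(1-q)}{\Gamma(1-p-q)}. \tag{14}$$

We have $\Lambda(a,a)=\lambda$. The function $\Lambda(a,q)$ is strictly decreasing in $q$, because the digamma function is increasing.

Fix $0<\eta<\min(a,\frac12-a)$. Fix an integer $\nu\ge2$ so large that $\Lambda(q,q)<\lambda$ at $q=-(2\nu-1)a$. For $\alpha>0$ and $0<\delta\le\frac14$, put $X=\delta(L/t)^\eta$, $\xi=|\epsilon|t^{2a}$, and

$$\gamma_+=\alpha t^{-a}(1-X+K\xi),\qquad \gamma_-=\alpha t^{-a}(1+X-K\xi-K'\xi^\nu).$$

Let $\zeta=w_1h/(\ell\cdot h)$, a positive vector. The right-hand sides below lie in $\ell^\perp$, so we can solve

$$\mathcal Lu_1=\lambda\zeta-B(h),\qquad\mathcal Lu_2=\tilde A(h)-\zeta,\qquad\mathcal Lu_3=\sigma\zeta-\delta\mathcal F,$$

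with $u_3=O(\epsilon)$. For $t\ge L$ define

$$\Psi^\pm=f+h\gamma_\pm+v_\pm,\qquad v_\pm=u_1\gamma_\pm^2+u_2(\gamma_\pm*\gamma_\pm)'+u_3 .$$

For $t<L$ define $\Psi^-(t)=\Psi^-(L)$ and $\Psi^+_k(t)=\min(1,f_k+\alpha'h_kt^{-a})$, with any fixed $\alpha'\ge2\alpha$.

**Lemma 5.** *Given $\alpha,\alpha',\delta$ and any $\xi_1>0$, there are constants $K,K',\xi_0>0$ and $\Theta\ge2$ with the following property. For all large $L$ and then all small $|\epsilon|$:*

- *$\Psi^+$ is a vector of tails in the range $\xi\le\xi_0$, and $\mathcal R[\Psi^+]<0$ there for $t\ge\Theta L$;*
- *$\Psi^-$ is a vector of tails in the range $\xi\le\xi_1$, and $\mathcal R[\Psi^-]>0$ there for $t\ge\Theta L$.*

*Proof.* By (14) there are $c_1,\dots,c_4>0$ such that

$$\frac{\mathcal Q[\gamma_+]}{\alpha^2t^{1-2a}}=-c_1X-c_2K\xi+O(X^2+K^2\xi^2),$$

$$\begin{aligned}\frac{\mathcal Q[\gamma_-]}{\alpha^2t^{1-2a}}={}&c_1X+c_2K\xi+c_3K'\xi^\nu+c_4K'^2\xi^{2\nu}\\&+O\big(X[X+K\xi+K'\xi^\nu]+K^2\xi^2+KK'\xi^{\nu+1}\big).\end{aligned}$$

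Choose $K$ so that $|\sigma|\le\frac14c_2K\alpha^2|\epsilon|$. For $\gamma_+$, choose $\xi_0\le1/(4K)$ so small that the error $K^2\xi^2$ is at most $\frac14c_2K\xi$.

For $\gamma_-$, the last two errors are at most $\frac12c_4K'^2\xi^{2\nu}+CK^2\xi^2$. If $K'$ is large, then for all $\xi\ge0$

$$CK^2\xi^2\le\tfrac14c_2K\xi+\tfrac12c_4K'^2\xi^{2\nu}.$$

The errors containing $X$ are absorbed when $t/L$ is large. Hence, for large $\Theta$ and $t\ge\Theta L$,

$$\mp\big(\sigma t+\mathcal Q[\gamma_\pm]\big)\ge\tfrac12c_1\alpha^2\delta\,(L/t)^\eta t^{1-2a}. \tag{15}$$

We now drop the subscripts $\pm$. Constants $C$ do not depend on $L$, $\Theta$ or $\epsilon$. For $t\ge L$ in the stated ranges,

$$|\gamma|\le Ct^{-a},\qquad\dot\gamma\le-\tfrac14a\alpha t^{-a-1},\qquad|v|+t|\dot v|\le Ct^{-2a}.$$

So for large $L$, $\Psi$ is non-increasing with values in $[0,1]$.

By the choice of $u_1,u_2,u_3$,

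$$t\,\delta\mathcal F+\mathcal L\int_0^tv+B(h)\int_0^t\gamma^2-\tilde A(h)\,\gamma*\gamma=\zeta\big(\sigma t+\mathcal Q[\gamma]\big).$$

It remains to bound the difference between this expression and (13). Let $\psi=\Psi-f$.

*Times $u<L$.* Here $|\gamma|$ and $|\psi|$ are at most $CL^\eta u^{-a-\eta}$, and $|v|\le CL^{2\eta}u^{-2a-2\eta}$. The function $\psi$ is parallel to $h$ up to an integrated error $O(L^{1-2a})$. These times therefore contribute $O(L^{1-2a})$ to the linear, quadratic and cubic integrals. They contribute $O(L^{1-a}t^{-a})$ to the convolutions, which is no larger.

*Times $u\ge L$.* Here $|\psi-h\gamma|\le Cu^{-2a}\le CL^{\eta-a}u^{-a-\eta}$. The errors in the quadratic terms and the cubic remainder are thus $O(L^{\eta-a}t^{1-2a-\eta})$.

The remaining term $|\epsilon|\int_0^t|\psi|=O(t^{1-3a})$ obeys the same bound. The total error is at most

$$C\big[\Theta^{-(1-2a-\eta)}+L^{-a}\big](L/t)^\eta t^{1-2a}.$$

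For large $\Theta$ and $L$, this is smaller than the margin (15) multiplied by $\min_k\zeta_k$. ∎

### C. The critical decay

Let $\epsilon=0$. Lemma 5 then holds for all $t\ge\Theta L$. Fix one pair $\Psi^\pm$. Rescaling time by a factor $R$ gives

$$\mathcal R[\Psi(\cdot/R)](Rt)=R\,\mathcal R[\Psi](t)+(1-R)\,\tau\,[1-\Psi(t)].$$

The sign of the residual is thus preserved for $\Psi^+$ when $R\ge1$, and for $\Psi^-$ when $R\le1$.

We have $\Psi^+=1$ near zero, $\Psi^+>f$ everywhere, and $\Phi(t)\to f$. So for large $R$, $\Psi^+(t/R)\ge\Phi(t)$ on $[0,R\Theta L]$. Similarly $\Psi^-<1=\Phi(0)$, so for small $R$, $\Psi^-(t/R)<\Phi(t)$ on $[0,R\Theta L]$.

Lemma 2 now gives $ct^{1-a}\le Y_k(t)\le Ct^{1-a}$ for large $t$. By monotonicity,

$$0\le\Phi(t)-f\le Y(t)/t\le Ct^{-a}.$$

Eq. (13) then gives $\mathcal LY=O(t^{1-2a})$. Hence

$$\alpha_*=\limsup_{t\to\infty}\,(1-a)\,t^{a-1}Y_k(t)/h_k\in(0,\infty)$$

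does not depend on $k$.

Choose times $L_n$ that realize this upper limit, and apply Lemma 3. The limit $g$ satisfies $\int_0^tg\le\alpha_*t^{1-a}/(1-a)$ for all $t$, with equality at $t=1$. Lemma 4 with $g_2=\alpha_*t^{-a}$ gives $g=\alpha_*t^{-a}$ on $(0,1)$. Since all functions are monotone, the convergence is locally uniform there.

Take $\Psi^-$ with $\alpha=(1-2\delta)\alpha_*$ and $L=L_n/2\Theta$. For large $n$ it lies strictly below $\Phi$ on $[L,\Theta L]$, and hence on $[0,\Theta L]$. By Lemma 2, the corresponding lower limit is at least $(1-2\delta)\alpha_*$.

Since $\delta$ is arbitrary, $Y\sim h\,\alpha_*t^{1-a}/(1-a)$. The integrand is monotone, so this relation may be differentiated (the monotone density theorem [20]). This proves Theorem 3(a), with $t_0=\alpha_*^{1/a}$.

### D. The β-scaling law

Take $\Psi^\pm$ with $\alpha=(1\pm2\delta)\alpha_*$. Choose $\alpha'$ so large that the critical solution obeys $\Phi-f\le\frac12\alpha'ht^{-a}$ for all $t$.

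By part (a), for large $L$ the critical solution lies between $\Psi^-$ and $\Psi^+$ on $[0,\Theta L]$. The gaps are bounded away from zero, except where $\Psi_k^+=1$. By continuous dependence, the same ordering holds for small $\epsilon$. Lemma 2 gives

$$Y(t)\le\int_0^t(\Psi^+-f)\quad(\xi\le\xi_0),\qquad Y(t)\ge\int_0^t(\Psi^--f)\quad(\xi\le\xi_1). \tag{16}$$

Monotonicity gives

$$\frac{Y(2t)-Y(t)}{t}\le\Phi(t)-f\le\frac{Y(t)}{t}.$$

The first bound in (16) yields $\Phi-f\le Ct^{-a}$ for $\xi\le\xi_0$. As $\Phi$ is non-increasing, this extends to every bounded range of $\xi$, with a larger constant. The second bound in (16), where $\xi_1$ is arbitrary, then yields $\Phi-f\ge-Ct^{-a}$ in every such range.

Lemma 3 therefore applies with $L_n=|\sigma_n|^{-1/2a}$ and $s=\pm1$. By (16), every limit $g$ satisfies, for small $t$,

$$1-2\delta-Ct^{2a}\le\frac{(1-a)\int_0^tg}{\alpha_*t^{1-a}}\le1+2\delta+Ct^{2a}.$$

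Since $\delta$ is arbitrary and $g$ is monotone, $g\sim\alpha_*t^{-a}$ as $t\to0$. Then $g(t_0t)$ solves (9).

It remains to prove uniqueness. Let $g_1,g_2$ be two non-increasing solutions of (9). For $R>1$, the function $g_2(t/R)$ solves the same equation with amplitude $R^a$. Thus

$$Z(t)=\int_0^t\big[g_2(u/R)-g_1(u)\big]du$$

is positive for small $t$. A first zero of $Z$ would contradict Lemma 4, because $\bar g$ diverges at the origin and so is not constant. Hence $Z>0$ everywhere.

Letting $R\to1$ and exchanging the two solutions gives $g_1=g_2$ almost everywhere. All subsequences therefore have the same limit, which proves Theorem 3(b). ∎

## VI. Conclusions

The replica equation of state and the equilibrium dynamical equation are two forms of one first-passage problem. The RS solution records only whether the passage time is infinite, while the chain of cliques resolves its whole distribution. The agreement found in Ref. [5] thus extends from one exponent of one closure to the full equations of any diagrammatic closure. For positive closures, the rule $\lambda=w_2/w_1$ and the β-scaling law are consequences of these equations.

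The results have the following limits.

- The replica limit is taken as usual, by evaluating polynomials at a non-physical number of replicas.
- Theorem 2 holds order by order for Langevin dynamics with constant mobility. It does not establish the accuracy of any closure for a liquid of particles.
- Theorem 3 needs non-negative weights and finitely many modes and diagrams.
- We have not analysed the large-time behaviour of $g_\pm$ or the asymptotics of the α-regime, although Theorem 1 covers those times.
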